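# Uniqueness without regularity for the non-cutoff Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider distributional solutions of the spatially inhomogeneous non-cutoff Boltzmann equation in a polynomially weighted, uniformly local $L^p$ space with $p$ large. We prove that two such solutions with the same initial datum coincide, provided one of them is nonnegative and has mass density bounded below. No smallness, continuity or Sobolev regularity is assumed of either solution, and all $0<s<1$ and $-d<\gamma\le2$ are allowed. We also prove a stability estimate, and we show that for a short time the density bound follows from a no-vacuum condition on the datum. This removes the spatial regularity hypothesis from the uniqueness theorem of Deng and Sakamoto. For data without vacuum and with enough decay, it answers a question of Henderson, Snelson and Tarfulea on an initial time interval.

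## 1. Introduction

### 1.1 Setting

Let $d\ge2$, $0<s<1$ and $-d<\gamma\le 2$. We study
$$\mathcal TF=Q(F,F),\qquad \mathcal T=\partial_t+v\cdot\nabla_x,\qquad (t,x,v)\in(0,T)\times\mathbb R^d\times\mathbb R^d .$$
For a relative velocity $w=v-v_*$, an angle $\theta\in(0,\pi/2]$ and a unit vector $e\perp w$, the post-collisional velocity is
$$v'=v+h,\qquad h=-\sin^2(\theta/2)\,w+\tfrac12\sin\theta\,|w|\,e .$$
The symmetrized collision kernel is $|w|^\gamma b(\theta)$. Here $b$ includes the spherical Jacobian and satisfies $C_b^{-1}\le\theta^{1+2s}b(\theta)\le C_b$. Write $\mathrm{Av}$ for the average over $e$. Then $\langle Q(g,G),\psi\rangle=\langle G,\mathcal L_g\psi\rangle$, where
$$\mathcal L_g\psi(v)=\int g(v-w)\,J_w\psi(v)\,dw,\qquad J_w\psi(v)=|w|^\gamma\int_0^{\pi/2}\mathrm{Av}\,[\psi(v+h)-\psi(v)]\,b\,d\theta .$$

Set $\rho_F=\int F\,dv$ and
$$\|F\|_{\mathcal X}=\operatorname*{ess\,sup}_{0<t<T}\ \sup_{x_0}\ \|\langle v\rangle^KF(t)\|_{L^p(B_1(x_0)\times\mathbb R^d)} .$$
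For example, $|F|\le C\langle v\rangle^{-K-d}$ implies $F\in\mathcal X$. No decay in $x$ is required, so periodic solutions are included.

A *solution* is a function $F\in\mathcal X$ that satisfies the equation in distributions. This makes sense by Lemma 5(a) below. We use the representative that is weakly continuous on $[0,T]$ and write $F_0=F(0)$. Thus
$$\langle F(t_2),\psi(t_2)\rangle-\langle F(t_1),\psi(t_1)\rangle=\int_{t_1}^{t_2}\langle F,\mathcal T\psi+\mathcal L_F\psi\rangle\,dt \tag{1.1}$$
for compactly supported $\psi$ that are smooth in $(x,v)$ and Lipschitz in $t$.

### 1.2 Previous results

Uniqueness is known when one solution lies in a weighted $L^\infty_{t,x}H^{2s}_v$ space [3]. It is also known for small data in certain low-regularity and critical spaces [7, 10]. For large rough solutions, the best results we know are the following.

* **Henderson, Snelson and Tarfulea [12]** take $d=3$ and $-3<\gamma<0$. Suppose $F_0\ge0$, $\langle v\rangle^qF_0\in L^\infty$ with $q>3+2s$, and $F_0$ is bounded below by a positive constant on some ball. They construct a local-in-time solution $F\ge 0$ with $\langle v\rangle^qF\in L^\infty$. They prove short-time uniqueness when, in addition, $q$ is large, $F_0$ satisfies the no-vacuum condition (1.2) below, and $F_0$ is Hölder continuous. They leave uniqueness without regularity of $F_0$ as an open question.
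* **Deng and Sakamoto [9]** take $\max\{-d,-\frac d2-s\}<\gamma<-2s$ and solutions $\mu+\mu^{1/2}\phi_i$, where $\mu$ is the Maxwellian. They prove uniqueness and Lipschitz stability in $L^2_{t,x,v}$ under three hypotheses: $\mu+\mu^{1/2}\phi_1\ge c\mu^{L_0}$; $\phi_2$ lies in weighted $L^\infty_t(L^2\cap L^r)_{x,v}$ with $r$ large; and $\phi_1$ has the logarithmic spatial regularity
$$\sum_{j\ge 0}(j+1)^2\|\Delta^x_j\langle v\rangle^{|\gamma|+d+1}\phi_1\|^2_{L^\infty_{t,x}L^r_v}<\infty .$$
* For the Landau equation with soft potentials, **Wang [17]** proves uniqueness of uniformly continuous solutions under an ellipticity hypothesis. This follows work of Alonso, Gualdani and Sun [4] on related models.

All three results require some continuity up to $t=0$. Global solutions close to $\mu$ in weighted $L^\infty$ are constructed in [5, 15, 12], and [15] explicitly leaves their uniqueness aside.

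### 1.3 New results

**Theorem 1.** *Let $0<\vartheta<1$. There are finite $p,K$, depending only on $d,s,\gamma,C_b,\vartheta$, with the following property. Let $F,G$ be solutions on $[0,T]$ with $\|F\|_{\mathcal X},\|G\|_{\mathcal X}\le M$. Assume $F\ge0$ and $\rho_F\ge m>0$ almost everywhere. Then*
$$\sup_{x_0}\|F-G\|_{L^2((0,T)\times B_1(x_0)\times\mathbb R^d)}\le C\sup_{x_0}\|F_0-G_0\|^{\vartheta}_{L^2(B_1(x_0)\times\mathbb R^d)},$$
*where $C$ depends only on $d,s,\gamma,C_b,\vartheta,M,m,T$. In particular, $F_0=G_0$ implies $F=G$.*

**Theorem 2.** *With the same $p,K$, let $F\ge0$ be a solution with $\|F\|_{\mathcal X}\le M$. Suppose that for some $c_0\in(0,1)$,*
$$\text{for each }x\text{ there is }v_x\text{ with }|v_x|\le 1/c_0\text{ and }F_0\ge c_0\text{ on }B_{c_0}(x,v_x). \tag{1.2}$$
*Then $\rho_F\ge m$ on $(0,T_1)\times\mathbb R^d$, where $m,T_1>0$ depend only on $c_0,M,T$ and the fixed parameters.*

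Combining these theorems with the existence result of [12] gives the following.

**Corollary 3.** *Let $d=3$ and $q\ge K+3$.*

1. *Let $\gamma<0$, and let $F_0\ge 0$ satisfy (1.2) and $\langle v\rangle^qF_0\in L^\infty$. Then on some interval $[0,T_1]$ there is exactly one solution in $\mathcal X$ with datum $F_0$.*
2. *A nonnegative global solution with $|F-\mu|\le\varepsilon_0\langle v\rangle^{-q}$, $\varepsilon_0$ small, such as those of [15], is the only solution in $\mathcal X$ with its datum, on every interval $[0,T]$.*

Under the hypotheses of [9] with $r\ge p$, both solutions lie in $\mathcal X$ and the first has density bounded below. So Theorem 1 contains the uniqueness assertion of [9], for $r$ large. It extends that assertion in five ways:

* The regularity hypothesis is removed.
* Gaussian tails are replaced by polynomial tails.
* The pointwise lower bound is replaced by a lower bound on the density.
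* No convergence to $\mu$ as $|x|\to\infty$ is needed.
* The range of $\gamma$ becomes $(-d,2]$.

Our stability estimate has exponent $\vartheta<1$ and no Gaussian weight. It therefore does not reproduce the Lipschitz estimate that [9] obtains under its stronger hypotheses. We do not treat vacuum regions, and we do not optimize $p$ and $K$.

### 1.4 Method

The main new step is Proposition 11: velocity averages of a rough solution are automatically Hölder continuous in $x$, with almost scale-invariant bounds as $t\to0$. The proof uses a separation of scales. Over a time $R$, collisions smooth at the spatial scale $R^{1+1/(2s)}$. By velocity averaging, the coefficients of the equation vary, in mean square, only at the much larger scale $R$. They can therefore be frozen along most of the characteristics through any given point.

This regularity gives an $H^{2s}_v$ estimate for the adjoint equation, with an arbitrarily small loss in powers of $t$. A second use of averaging gains a fixed power of $t$ and closes the argument.

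Several ingredients come from earlier work. Estimating the difference of solutions at order zero is the idea of [4, 9], and [9] combines it with averaging. Duality with maximal regularity for the adjoint equation is used in [17]. Our comparison with a frozen process is in the spirit of Fournier and Printems [11]. Maximal regularity for fractional Kolmogorov operators is studied in [1, 8, 14]. We prove all the kinetic estimates that we use.

## 2. The collision operator

**Conventions.** Put
$$n=d+6,\qquad \sigma=\tfrac14\min\{s,1-s,d+\gamma\},\qquad \beta=\frac{\sigma}{8n+8}.$$
A number is *structural* if it depends only on $d,s,\gamma$. Every exponent written $C$ is structural. We choose the other parameters in this order: weights $k,l$; a small $\delta$; a smaller $\delta_0$; and finally large $p,K$. Implicit constants may depend on these and on $C_b,M,m,c_0,T$. They never depend on base points or on the scales $R,\tau,\nu,T_0,T_1$.

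For functions of $v$, we write $\|g\|_{L^q_k}=\|\langle v\rangle^kg\|_{L^q}$ and $\|g\|_{H^r_k}=\|\langle v\rangle^kg\|_{H^r}$. Fix a radially nonincreasing $\chi\in C_c^\infty(B_1)$ that equals $1$ on $B_{1/2}$. Let $\zeta=\chi/\int\chi$ and $\zeta_r=r^{-d}\zeta(\cdot/r)$. Define
$$\|g\|_Z=\sup_{j\ge0}2^{-\sigma j}\|\zeta_{2^{-j}}*g\|_{L^\infty_{K/2}} .$$
For large $p$ we have $\|g\|_Z\lesssim\|g\|_{L^p_K}$. If $g\ge0$, then
$$\int_{B_r(v)}g\lesssim\|g\|_Z\,\langle v\rangle^{-K/2}r^{d-\sigma}\qquad(0<r\le1). \tag{2.1}$$

For an approximation in Section 5, we allow $|w|^\gamma$ to be replaced by $\Phi(w)=|w|^\gamma\chi(\nu w)$, where $0\le\nu\le1$. The estimates of this section are uniform in $\nu$. In Sections 3, 4 and 6, $\nu=0$.

Inserting $\chi(h)$ and $1-\chi(h)$ into $J_w$ splits it into small and large jumps. We write $J_w=J^0_w+J^1_w$ and $\mathcal L_g=\mathcal L_g^0+\mathcal L_g^1$.

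We have $|w+h|=|w|\cos\frac\theta2$ and $|h|=|w|\sin\frac\theta2$. By rotation invariance, for fixed $\theta$,
$$\int\mathrm{Av}\,\phi(w+h)\,dw=\cos^{-d}\tfrac\theta2\int\phi,\qquad \int\mathrm{Av}\,\phi(h)\,dw=\sin^{-d}\tfrac\theta2\int\phi . \tag{2.2}$$
Let $W(w)=|w|^{\gamma-3\sigma}\langle w\rangle^3$. For large $p$, $\langle w\rangle^{-n}W\in L^1\cap L^{p'}$.

**Lemma 4.** *Let $\phi$ be a Banach-valued $C^2$ function on $\mathbb R^d$ with $\|\nabla^j\phi\|\le\lambda^j$ for $j=0,1,2$, where $\lambda\ge1$. Put $I_w=\Phi(w)\int\mathrm{Av}[\phi(h)-\phi(0)]\,b\,d\theta$. Then, for $|z|\le 1$,*
$$\|I_w\|\lesssim\lambda^{2s}|w|^\gamma\langle w\rangle^2,\qquad \|I_{w+z}-I_w\|\lesssim\lambda^{2s}|z|^{3\sigma}\big(W(w)+W(w+z)\big).$$

*Proof.* Let $y=\lambda\theta\langle w\rangle$. Since $|\mathrm{Av}\,h|\le\theta^2|w|$, Taylor's formula gives $\|\mathrm{Av}[\phi(h)-\phi(0)]\|\lesssim\min(1,y^2)$. This proves the first bound. The first bound implies the second when $|z|>|w|/2$.

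Now suppose $\epsilon=|z|/|w|\le\frac12$. We match the jumps, as in Tanaka's coupling [16]. Write $w+z=\mathsf Sw$, where $\mathsf S$ is a rotation times a dilation and $\|\mathsf S-\mathrm{Id}\|\lesssim\epsilon$. The jumps associated with $w+z$ are the vectors $\mathsf Sh$, and
$$\|\mathrm{Av}[\phi(\mathsf Sh)-\phi(h)]\|\lesssim\min(1,\epsilon y,y^2)\le(\epsilon y)^{3\sigma}\min(1,y^2)^{1-3\sigma}.$$
Since $3\sigma<2s<2-3\sigma$,
$$\int\min(1,\epsilon y,y^2)\,b\,d\theta\lesssim\epsilon^{3\sigma}(\lambda\langle w\rangle)^{2s}. \tag{2.3}$$
Finally, $|\Phi(w+z)-\Phi(w)|\lesssim\epsilon|w|^\gamma$. ∎

Write $\zeta^j=\zeta_{2^{-j}}$ for $j\ge0$ and $\zeta^{-1}=0$. Put $g_j=(\zeta^j+\zeta^{j-1})*g$. Let $J_w^{(j)}$ be the convolution in $w$ of $J^0_w$ with $\zeta^j-\zeta^{j-1}$. Telescoping $\zeta^j*\zeta^j$ gives
$$\int g(w)J^0_w\psi\,dw=\sum_{j\ge0}\int g_j(w)J^{(j)}_w\psi\,dw. \tag{2.4}$$
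Each $J^{(j)}_w$ is a Fourier multiplier. Apply Lemma 4 to $\phi(h)=\chi(h)(e^{i\eta\cdot h}-1)$ with $\lambda=\langle\eta\rangle$. By Plancherel's theorem,
$$\|J^{(j)}_w\psi\|_{L^2_{-l}}\le2^{-3\sigma j}W_j(w)\|\psi\|_{H^{2s}_{-l}},\qquad \sup_j\|\langle w\rangle^{-n}W_j\|_{L^1\cap L^{p'}}<\infty , \tag{2.5}$$
when $l=0$, where $W_j$ is a constant times $W+(\zeta^j+\zeta^{j-1})*W$. The kernels of these multipliers are supported in the unit ball, so a unit-scale partition of unity gives (2.5) for every $l$.

We will use the weight
$$\omega(x,v)=\langle v\rangle^k(1+|x|^2+|v|^2)^{-d/2},\qquad \langle x\rangle^{-d}\langle v\rangle^{k-d}\le\omega\le\langle x\rangle^{-d}\langle v\rangle^k .$$
It satisfies $|\mathcal T\omega|+|\nabla_v\omega|\lesssim\omega$. In the next two lemmas $x$ is a parameter, and all pairings and norms are in $v$.

**Lemma 5.** *Let $l\ge0$ and $A\ge0$. Then:*

(a) $|\langle G,\mathcal L_g(\langle v\rangle^n\psi)\rangle|\lesssim\|G\|_{L^2_{2n}}\|g\|_{L^2_{2n}}\|\psi\|_{C^2_b}$.

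(b) $\|\mathcal L^0_A\psi\|_{L^2_{-l-n}}\lesssim\|A\|_Z\|\psi\|_{H^{2s}_{-l}}$.

(c) $|\langle G,\mathcal L^0_g\psi\rangle|\lesssim\|G\|_{L^p_{l+n}}\|g\|_{H^{-\sigma}_n}\|\psi\|_{H^{2s}_{-l}}$.

(d) $|\langle G,\mathcal L^1_g\psi\rangle|\lesssim\big(\|g\|_{L^1_{l+4}}\|G\|_{L^2_4}+\|g\|_{L^1_4}\|G\|_{L^2_{l+4}}\big)\|\psi\|_{L^2_{-l}}$.

(e) *If $k$ is large, depending only on $d,s,\gamma,C_b$, then*
$$|\langle A,\mathcal L^1_g\psi\rangle|\le C_l\|g\|_{L^1_4}\|A\|_{L^2_{l+4}}\|\psi\|_{L^2_{-l}}+\tfrac14\rho_A\|\omega g\|_{L^2_{\gamma/2}}\|\psi/\omega\|_{L^2_{\gamma/2}} .$$

*Proof.* We use $1\lesssim\langle w\rangle^{-n}\langle v\rangle^n\langle v_*\rangle^n$ throughout.

(a) Taylor's formula gives $|J_w(\langle v\rangle^n\psi)|\lesssim W(w)\langle v\rangle^n\langle v_*\rangle^n\|\psi\|_{C_b^2}$. Apply Young's inequality with $\langle w\rangle^{-n}W\in L^1$.

(b) Use (2.4), (2.5) and $|A_j(v-w)|\lesssim2^{\sigma j}\|A\|_Z\langle v\rangle^n\langle w\rangle^{-n}$.

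(c) Apply (2.5) and Hölder's inequality in $w$. The $j$-th term of (2.4) contributes at most a constant times
$$2^{-3\sigma j}\,\Big\|\int|\langle v\rangle^{l+n}G(v)|^2\,|\langle v-w\rangle^ng_j(v-w)|^2dv\Big\|_{L^{p/2}_w}^{1/2}\le2^{-3\sigma j}\|G\|_{L^p_{l+n}}\|g_j\|_{L^2_n}.$$
Since $\|g_j\|_{L^2_n}\lesssim2^{\sigma j}\|g\|_{H^{-\sigma}_n}$, the sum converges.

(d) We have $\Phi(w)(1-\chi(h))\lesssim\theta^2\langle v\rangle^4\langle v_*\rangle^4$ and $\langle v'\rangle^l\lesssim\langle v\rangle^l+\langle v_*\rangle^l$. For fixed $v_*$ and $\theta$, use Cauchy–Schwarz and the first identity in (2.2). Then use $\int\theta^2b\,d\theta<\infty$.

(e) The loss term, and the part of the gain term with $|h|\le10\langle v\rangle$, are treated as in (d). They give the first term.

If $|h|>10\langle v\rangle$, then $|w|\approx\langle v_*\rangle$ and $c\,\theta\langle v_*\rangle\le\langle v'\rangle\le\frac{11}9\sin\frac\theta2\,\langle v_*\rangle$. Note that $\frac{11}9\sin\frac\theta2<0.9$. Hence
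$$|w|^\gamma\omega(x,v')\le C'\theta^{-1}\big(\tfrac{11}9\sin\tfrac\theta2\big)^{k-d}\,\omega(x,v_*)\,\langle v_*\rangle^{\gamma/2}\langle v'\rangle^{\gamma/2},$$
with $C'$ independent of $k$. For fixed $v$ and $\theta$, use Cauchy–Schwarz in $v_*$ and the second identity in (2.2). The resulting constant is at most a fixed multiple of $\int\theta^{-1-d/2}(\frac{11}9\sin\frac\theta2)^{k-d}b\,d\theta$. This tends to $0$ as $k\to\infty$. ∎

The next lemma combines the cancellation lemma of [2] with a Povzner-type estimate.

**Lemma 6.** *Let $k$ be large, depending only on $d,s,\gamma,C_b$. For $A\ge0$ and real Schwartz $u$,*
$$\langle\omega^{-1}\mathcal L_A(\omega u),u\rangle\le-\rho_A\int_{4\nu|v|\le1}\langle v\rangle^\gamma u^2\,dv+C_k\|A\|_Z\|u\|_2^2 .$$

*Proof.* Put $c=\cos\frac\theta2$, and use primes for values at $v'$. Pointwise,
$$u\Big(\frac{\omega'}\omega u'-u\Big)\le\tfrac12(u'^2-u^2)+\tfrac12\Big(\frac{\omega'^2}{\omega^2}-1\Big)u^2 .$$
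For fixed $v_*$ and $\theta$, (2.2) and $\Phi(w/c)\le c^{-\gamma}\Phi(w)$ give
$$\int\Phi\,\mathrm{Av}(u'^2-u^2)\,dv\le(c^{-d-\gamma}-1)\int\Phi u^2\,dv.$$

Next, $\omega'^2/\omega^2=\Theta(X)$, where $X=\langle v'\rangle^2/\langle v\rangle^2$ and $\Theta(X)=X^k(1-a+aX)^{-d}$ for some $a=a(x,v)\in(0,1]$. We have $\Theta(c^2)\le c^{2k-2d}$ and $|\Theta'|+|\Theta''|\lesssim(1+X)^k$. Moreover
$$\langle v'\rangle^2=c^2\langle v\rangle^2+\sin^2\tfrac\theta2\,\langle v_*\rangle^2+\sin\theta\,|w|\,e\cdot v_* .$$
The last term has average zero. Also $|w||e\cdot v_*|\le2|v||v_*|$, because $e\cdot v_*=e\cdot v$. Expanding $\Theta$ to second order at $c^2$ gives
$$\mathrm{Av}\,\Theta(X)\le c^{2k-2d}+C_k\theta^2\langle v_*\rangle^{2k+4}\langle v\rangle^{-2}.$$

Choose $k$ so that $\int(2-c^{2k-2d}-c^{-d-\gamma})\,b\,d\theta\ge8$. This is possible because $\int b=\infty$. By (2.1) and $\gamma\le2$, the left side of the lemma is then at most
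$$-4\int(A*\Phi)u^2\,dv+C_k\|A\|_Z\|u\|_2^2.$$

If $\gamma\le0$, we are done, since $\rho_A\lesssim\|A\|_Z$. If $\gamma>0$ and $4\nu|v|\le1$, restrict $A*\Phi$ to $|v_*|\le|v|/2$. This gives $4A*\Phi\ge\rho_A|v|^\gamma-4\|A\|_{L^1_2}$. Finally use $|v|^\gamma\ge\langle v\rangle^\gamma-1$. ∎

From now on $k\ge2n+d$ is fixed so that Lemmas 5(e) and 6 hold.

**Lemma 7.** *Let $\Gamma\ge1$ and $g\ge0$. Suppose that $\int_{B_\Gamma}g\ge1/\Gamma$, and that $\int_{B_r(z)}g\le\Gamma r^{d-\sigma}$ for all $z$ and all $r\le1$. Then the symbol $a(\eta)$ of $-\int g(w)J^0_w\,dw$ satisfies*
$$\operatorname{Re}a(\eta)+\nu|\eta|^2\gtrsim\Gamma^{-n_0}|\eta|^{2s}\qquad(|\eta|\ge1),$$
*with $n_0$ structural. The same holds with $J_w$ in place of $J^0_w$.*

*Proof.* The real part is an integral of $1-\cos(\eta\cdot h)\ge0$. We may assume that $\Gamma$ is large. We may also assume $\nu\le1/(2\Gamma)$, since otherwise the term $\nu|\eta|^2$ suffices.

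The part of $B_\Gamma$ within distance $\Gamma^{-4}$ of the line $\mathbb R\eta$ has $g$-mass $\lesssim\Gamma^2\,\Gamma^{-4(d-1-\sigma)}\le\Gamma^{-3/2}$. So the rest of $B_\Gamma$ has mass at least $1/(2\Gamma)$. For $w$ in this remaining set and $\theta\le(\Gamma|\eta|)^{-1}$, we have $\chi(h)=1$ and
$$\mathrm{Av}(1-\cos(\eta\cdot h))\gtrsim\mathrm{Av}(\eta\cdot h)^2\gtrsim\theta^2\Gamma^{-8}|\eta|^2 .$$
Integrate in $\theta$ and $w$, using $\Gamma^{-4}\le|w|\le\Gamma$. ∎

## 3. Velocity averaging on short intervals

The following proof uses the method of Bouchut and Desvillettes [6].

**Lemma 8.** *Let $0<\tau\le1$, and let $\mathcal Tg=S$ on $(0,\tau)\times\mathbb R^{2d}$ with $g(0)=g_0$. For $0\le\epsilon\le\beta$,*
$$\|g\|_{L^2_tH^\epsilon_xH^{-\sigma}_v}\lesssim\tau^{1/2-\epsilon}\|g_0\|_2+\tau^\beta\big(\|g\|_2+\|S\|_{L^2_tH^{-1/4}_xH^{-n}_v}\big).$$

*Proof.* The free evolution of $g_0$ is bounded by the first term, because $\int_0^\tau\langle\eta-t\xi\rangle^{-2\sigma}dt\lesssim\tau\langle\tau\xi\rangle^{-2\sigma}$. After subtracting it, we may assume $g_0=0$. Extend $g$ and $S$ by zero to $t<0$. Taking the Fourier transform in $(x,v)$, we have for all $a\ge0$
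$$\hat g(t,\xi,\eta)=\hat g(t-a,\xi,\eta+a\xi)+\int_0^a\hat S(t-a',\xi,\eta+a'\xi)\,da' .$$

Fix $\xi\ne0$, and put $\Xi=\tau^{-1}+|\xi|$ and $L=\Xi^{1/(2n+2)}$. Average the identity over $0<a<L/|\xi|$. For each $\eta'$, the proportion of such $a$ with $|\eta'-a\xi|\le L^{1/2}$ is at most $2L^{-1/2}$. Hence, with norms in $L^2_{t,\eta}$,
$$\|1_{|\eta|\le L^{1/2}}\,\hat g\|\lesssim L^{-1/4}\|\hat g\|+L^n\min(\tau,L/|\xi|)\,\|\langle\eta\rangle^{-n}\hat S\| .$$
For $|\eta|>L^{1/2}$ we use $\langle\eta\rangle^{-\sigma}\le L^{-\sigma/2}$. Altogether,
$$\|\langle\eta\rangle^{-\sigma}\hat g\|\lesssim\Xi^{-2\beta}\|\hat g\|+\Xi^{-1/2}\|\langle\eta\rangle^{-n}\hat S\|.$$
To conclude, note that $\Xi^{-2\beta}\le\tau^\beta\langle\xi\rangle^{-\beta}$ and $\Xi^{-1/2}\le\Xi^{-2\beta}\langle\xi\rangle^{-1/4}$. ∎

Let $F$ be a solution and $0<r\le R\le1$. Apply Lemma 8, with $\tau=1$, to
$$g(t,x,v)=\chi(x/4)\langle v\rangle^nF(t_1+Rt,x_0+Rx,v).$$
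By Lemma 5(a), $H^n\subset C^2_b$ and $p\ge4$, the right side is $O(R^{-2d/p})$. Therefore
$$\Big(\frac1{R|B|}\int_{t_1}^{t_1+R}\!\!\int_B\|F-\zeta_r*_xF\|^2_{H^{-\sigma}_n}\,dx\,dt\Big)^{1/2}\lesssim R^{-2d/p}(r/R)^\beta \tag{3.1}$$
for $B=B_R(x_0)$. By covering, (3.1) holds for every ball $B$ of radius at least $R$.

## 4. Automatic regularity of velocity averages

In this section $F\ge0$ is a solution with $\|F\|_{\mathcal X}\le M$.

### 4.1 A test function with frozen coefficients

Let $c_1=(n_0+1)/(2s)$. For $0<R\le R_0$, with $R_0$ small, put
$$\Lambda=R^{-\delta_0},\quad \varrho=R^{1/4},\quad \varepsilon=R^{\beta/(32d)},\quad N(R)=R^{-1-\frac1{2s}}\Lambda^{c_1},\quad \lambda=R\Lambda N(R).$$
Then $R\lambda^{2s}=\Lambda^C$ and $\lambda\varrho\ge N(R)R\varrho\ge R^{-1/4}$.

Let $\bar F=F\,1_{\{F\le\Lambda,\ |v|\le\Lambda\}}$. By Chebyshev's and Hölder's inequalities,
$$\|\langle v\rangle^{2n}(F-\bar F)(t)\|_{L^2(B_1(x_0)\times\mathbb R^d)}\lesssim\Lambda^{1-p/2}+\Lambda^{2n+d-K}. \tag{4.1}$$
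By taking $p,K$ large, we can make this smaller than any prescribed structural power of $R$. We call such errors *negligible*.

Fix $t_0\in[R,T]$, $x_0\in\mathbb R^d$ and $|v_0|\le2\Lambda$. For $t\in[t_0-R,t_0]$, write $\tau=t_0-t$ and $y=x-x_0+\tau v$, so that $\mathcal Ty=0$. Define
$$\tilde F=\zeta_{R^{9/8}}*_x\zeta_\varepsilon*_v\bar F,\qquad g(t,w)=\tilde F(t,x_0-\tau v_0,v_0-w).$$
Let $a(t,\eta)$ be the symbol of $-\int g(t,w)J_w\,dw$.

Let $\Psi$ be a fixed real even Schwartz function, let $N(R)\le N\le\Lambda N(R)$, and put $\Psi_N=N^d\Psi(N\cdot)$. Define $P(t,y)$ by
$$\hat P(t,\xi)=\hat\Psi(\xi/N)\exp\Big(-\int_t^{t_0}a\big(t',(t_0-t')\xi\big)\,dt'\Big).$$
By the Lévy–Khintchine formula, the exponential is the Fourier transform of a probability measure. Hence $\|\nabla^jP(t)\|_1\lesssim N^j$, and $P\ge0$ if $\Psi\ge0$.

The operator $J_w$, acting in $v$, sends $P(t,y)$ to a function $q_w(t,y)$. By construction, $\partial_tP+\int g\,q_w\,dw=0$. Apply Lemma 4 to $h\mapsto P(t,\cdot+\tau h)\in L^1$. This gives
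$$\|q_w\|_1\lesssim\lambda^{2s}W(w),\qquad \|q_{w+z}-q_w\|_1\lesssim\lambda^{2s}|z|^{3\sigma}(W(w)+W(w+z)). \tag{4.2}$$

Our test function is
$$\psi_{v_0}=\kappa\,P(t,y),\qquad \kappa=\zeta_\varrho(v-v_0)\,\chi\big(y/(R\varrho)\big).$$
On its support, $|v-v_0|\le\varrho$ and $|x-x_0+\tau v_0|\le2R\varrho$.

**Lemma 9.** *Let $\alpha_0=\sigma\beta/(64d)$. If $\delta_0$ is small and $p,K$ are large, then*
$$\int_{|v_0|\le2\Lambda}\Big|\langle F(t_0),\psi_{v_0}(t_0)\rangle-\langle F(t_0-R),\psi_{v_0}(t_0-R)\rangle\Big|\,dv_0\lesssim R^{\alpha_0}.$$
*No lower bound on $\rho_F$ is needed.*

*Proof.* Use (1.1). We have $\|\psi_{v_0}\|_{L^\infty_{t,x}C^2_v}+\|\mathcal T\psi_{v_0}\|_\infty\lesssim R^{-C}$. So by (4.1) and Lemma 5(a), replacing $F$ by $\bar F$ on the right of (1.1) causes a negligible error. Now
$$(\mathcal T+\mathcal L_{\bar F})\psi_{v_0}=\int\bar F(t,x,v-w)\,[J_w,\kappa]P\,dw+\kappa\int\big(\bar F(t,x,v-w)-g(t,w)\big)q_w\,dw .$$
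This is paired with $\bar F\le\Lambda1_{|v|\le\Lambda}$, so only $|w|\le5\Lambda$ matters. It suffices to bound its $L^1(dt\,dx\,dv\,dv_0)$ norm by a constant times $\Lambda^CR^{-2d/p}\varepsilon^\sigma$.

*The commutator.* Let $\mathsf d_h$ denote the increment in $v$ by $h$. Then
$$[J_w,\kappa]P=PJ_w\kappa+|w|^\gamma\int\mathrm{Av}(\mathsf d_h\kappa\,\mathsf d_hP)\,b\,d\theta .$$
We have $\|\nabla^j_v\kappa\|_{L^1_vL^\infty_x}\lesssim\varrho^{-j}$ and $\|\nabla_v^jP\|_{L^\infty_vL^1_x}\lesssim\lambda^j$. By Lemma 4 and (2.3),
$$\|[J_w,\kappa]P\|_{L^1_{x,v}}\lesssim W(w)\lambda^{2s}(\lambda\varrho)^{-3\sigma}.$$
So the commutator contributes $O(\Lambda^CR^{3\sigma/4})$.

*The freezing error.* Split the coefficient into three parts:
$$(\bar F-\zeta_\varepsilon*_v\bar F)+(\tilde F-g)+(\zeta_\varepsilon*_v\bar F-\tilde F).$$
Here $g$ is evaluated at $(t,w)$ and the other functions at $(t,x,v-w)$.

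In the first part, move the mollifier onto $q_w$. By (4.2), the contribution is $O(\Lambda^C\varepsilon^{3\sigma})$.

For the second part, $|\nabla_x\tilde F|\lesssim\Lambda R^{-9/8}$ and $|\nabla_v\tilde F|\lesssim\Lambda/\varepsilon$. Thus $|\tilde F-g|\lesssim\Lambda R^{1/8}$ on the support of $\kappa$. The contribution is $O(\Lambda^CR^{1/8})$.

The third part is where the integration in $v_0$ is used. Put
$$E(t,x)=\sup_v|\zeta_\varepsilon*_v\bar F-\tilde F|\lesssim\min\big\{\Lambda,\ \varepsilon^{-d}\|\bar F-\zeta_{R^{9/8}}*_x\bar F\|_{H^{-\sigma}_n}\big\}.$$
The times $\tau\le\varepsilon R$ contribute $O(\Lambda^C\varepsilon)$. For $\tau\ge\varepsilon R$ and fixed $t,x,w,v_0$,
$$\int\kappa\,|q_w(t,x-x_0+\tau v)|\,dv\lesssim(\varrho\tau)^{-d}\lambda^{2s}W(w)\,1_{\{|x-x_0+\tau v_0|\le2R\varrho\}} .$$
The integral of the right side over $|v_0|\le2\Lambda$ is at most a constant times
$$\varepsilon^{-2d}R^{-d}\lambda^{2s}W(w)\,1_{\{|x-x_0|\le4\Lambda R\}}.$$
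So these times contribute at most a constant times $\Lambda^C\varepsilon^{-2d}$ times the mean of $E$ over $(t_0-R,t_0)\times B_{4\Lambda R}(x_0)$. By (3.1) and (4.1), this is at most a constant times
$$\Lambda^C\varepsilon^{-3d}R^{-2d/p}R^{\beta/8}=\Lambda^CR^{-2d/p}\varepsilon^d .$$
Since $\varepsilon^\sigma=R^{2\alpha_0}$, the lemma follows. ∎

### 4.2 Hölder continuity

Let $S_N=\chi(D_x/N)$ and $\Delta_N=S_N-S_{N/2}$. Hölder's inequality gives, for all $t$, $x$ and $N\ge1$,
$$\|\nabla_x^jS_NF(t,x)\|_{L^p_K}+\|\nabla_x^j\Delta_NF(t,x)\|_{L^p_K}\lesssim N^{j+d/p}\qquad(j=0,1). \tag{4.3}$$

**Lemma 10.** *Let $R\le\min(t_0,R_0)$, and suppose $\zeta_{R^{9/8}}*_x\rho_F\ge m$ on $(t_0-R,t_0)\times\mathbb R^d$. Then for every $x_0$,*
$$\|\zeta_\varrho*_v\Delta_{N(R)}F(t_0,x_0)\|_{L^1_v}\lesssim R^{\alpha_0}.$$

*Proof.* Apply Lemma 9 with $N=N(R)$ and with $\Psi_N$ the kernel of $\Delta_N$.

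Since $NR\varrho\ge R^{-1/4}$, removing the spatial cutoff from $\psi_{v_0}(t_0)$ causes a negligible error. After this, the term at time $t_0$ equals $\zeta_\varrho*_v\Delta_NF(t_0,x_0,v_0)$. The region $|v_0|>2\Lambda$ is negligible by (4.3).

By (4.1), $\int g(t,w)\,dw\ge m/2$. So Lemma 7 applies with $\Gamma\approx\Lambda$. Using only the times $R/2\le\tau\le R$, we get
$$\|P(t_0-R)\|_\infty\lesssim N^d\exp\big(-c\Lambda^{-n_0}R(RN)^{2s}\big)=N^de^{-c\Lambda}.$$
Hence the term at time $t_0-R$ is negligible too. ∎

**Proposition 11.** *There is a structural $\alpha\in(0,\sigma]$ with the following property. Given $\delta>0$, let $p,K$ be large. If $\rho_F\ge m$, then for almost all $t,x,x'$,*
$$\|F(t,x)\|_Z\lesssim t^{-\delta},\qquad \|F(t,x)-F(t,x')\|_Z\lesssim t^{-\delta}\Big(\frac{|x-x'|}{t^{1+1/(2s)}}\Big)^\alpha . \tag{4.4}$$

*Proof.* Let $N_0=N(\min(t,R_0))$. For $N=N(R)\ge N_0$, put $g=\Delta_NF(t,x)$. Write $g=\zeta_\varrho*g+(g-\zeta_\varrho*g)$. Lemma 10 and (4.3) give
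$$\|\zeta^j*g\|_\infty\lesssim2^{j(d+1)}(R^{\alpha_0}+\varrho N^{d/p})\lesssim 2^{j(d+1)}R^{\alpha_0},\qquad \|\zeta^j*g\|_{L^\infty_K}\lesssim(2^jN)^{d/p}.$$
Take the geometric mean, with weight $\sigma/(2d+2)$ on the first bound. If $c_1\delta_0\le1$, then $R\le N^{-1/(2+1/(2s))}$. So for large $p$,
$$\sup_x\|\Delta_NF(t,x)\|_Z\lesssim N^{-2\alpha},$$
with $\alpha\in(0,\sigma]$ structural.

By Bernstein's inequality in $x$, the $C^\alpha_x(Z)$ norm of $\Delta_NF(t)$ is $O(N^{-\alpha})$. Sum over $N=2N_0,4N_0,\dots$, and use (4.3) for $S_{N_0}F$. This bounds the two quantities in (4.4) by constants times $N_0^{d/p}$ and $N_0^{d/p}(N_0|x-x'|)^\alpha$, respectively. Now take $\delta_0$ small and $p$ large. ∎

### 4.3 Proof of Theorem 2

Put $m=c_0|B_{c_0/2}|/8$ and $r(t)=t^{\delta_0}/N(t)$. Let $T_1\le\min(T,R_0)$ be small.

**Step 1: $\zeta_{r(t)}*_x\rho_F(t)\ge2m$ for $0<t\le T_1$.**

Use Lemma 9 with $R=t_0=t$, $\Psi=\zeta$ and $N=1/r(t)$. Then $\psi_{v_0}\ge0$, and
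$$\int_{|v_0|\le2\Lambda}\langle F(t),\psi_{v_0}(t)\rangle\,dv_0\le\zeta_{r(t)}*_x\rho_F(t,x_0).$$

The total mass of $\psi_{v_0}$ is $\int\chi(y/(R\varrho))P\,dy$. It equals $1$ at the final time. Its time derivative is $O(\Lambda^C\varrho^{-2s})$, by Lemma 4 applied to $h\mapsto\int\chi((y-\tau h)/(R\varrho))P\,dy$. So the mass is at least $\frac12$ at time $0$.

If $|v_0-v_{x_0}|<c_0/2$, then $\psi_{v_0}(0)$ is supported in $B_{c_0}(x_0,v_{x_0})$. Hence
$$\int_{|v_0|\le 2\Lambda}\langle F_0,\psi_{v_0}(0)\rangle\,dv_0\ge4m,$$
and Step 1 follows from Lemma 9.

**Step 2: $\zeta_{R^{9/8}}*_x\rho_F(t)\ge m$ for all $0<t,R\le T_1$.**

We use induction on $\lfloor\log_2(T_1/R)\rfloor$. By Step 1, it suffices to show that the sum over dyadic $N\ge 1$ of
$$\|\zeta_{R^{9/8}}*(\Delta_N\rho_F-\zeta_{r(t)}*\Delta_N\rho_F)(t)\|_\infty$$
is at most $m$. For $N=1$ we use $S_1$ in place of $\Delta_1$. There are three ranges.

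* For $N\le N(t)$, the term is $O(r(t)N^{1+d/p})$ by (4.3). These terms sum to $O(t^{\delta_0/2})$.
* For $N\ge N(2R)$, the term is $O((NR^{9/8})^{-1}N^{d/p})$, because $\zeta$ is smooth. These terms sum to $O(R^{1/4})$.
* Any remaining $N$ equals $N(R')$ for some $2R<R'<t$. This range is empty at the start of the induction. Otherwise the induction hypothesis and Lemma 10 give $\|\Delta_N\rho_F(t)\|_\infty\lesssim R'^{\alpha_0}$. These terms sum to $O(t^{\alpha_0})$.

The constants do not depend on the induction step. So the total is at most $m$ if $T_1$ is small. Letting $R\to0$ proves the theorem. ∎

## 5. The adjoint equation

Let $0<R\le T_0\le\frac14$. Call $A$ *admissible* on $(0,T_0)$ if

* $A\ge0$, $\rho_A\ge m$ and $\|A\|_{\mathcal X}\lesssim1$;
* $A$ satisfies (4.4) with $t+R$ in place of $t$ on the right sides.

In this section $A$ is admissible. When a velocity norm is applied to a function of $(t,x,v)$, we also take the $L^2$ norm in $(t,x)$.

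**Lemma 12.** *There is a structural $n_*$ with the following property. Let $\tau\le1$, and suppose $\tau\le t+R\le4\tau$ on $(t_1,t_2)\subset(0,T_0)$. Let $\phi\in L^2_{t,x}(H^{2s}_v\cap H^1_v)$, with every polynomial weight, solve*
$$-\mathcal T\phi-\nu\Delta_v\phi-\mathcal L^0_A\phi=S,\qquad \phi(t_2)=0.$$
*Then, for $l\ge0$,*
$$\|\phi\|_{H^{2s}_{-l}}\lesssim\tau^{-n_*\delta}\big(\|S\|_{L^2_{n_*-l}}+\tau^{-1}\|\phi\|_{L^2_{n_*-l}}\big)+C_\tau\nu\|\phi\|_{H^1_{n_*-l}} .$$

*Proof.* In this proof, $\lambda=\tau^{-1/(2s)}$, $\Lambda(v)=\tau^{-\delta}\langle v\rangle$ and $V=\langle v\rangle^{-l}\phi$.

**Step 1: coefficients depending only on time.** Suppose that $-\mathcal Tu+a(t,D_v)u=S$ and $u(t_2)=0$, where $\operatorname{Re}a\ge c|\eta|^{2s}-1$. We claim that
$$c\,\||D_v|^{2s}u\|_2\lesssim\|S\|_2. \tag{5.1}$$
Fix $(\xi,\eta)$ and put $\mathfrak q(t)=c|\eta-t\xi|^{2s}$. Along the line $(\xi,\eta-t\xi)$,
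$$\mathfrak q(t)|\hat u(t)|\lesssim\int_t^{t_2}\mathfrak q(t)e^{-\int_t^{t'}\mathfrak q}\,|\hat S(t')|\,dt' .$$
The integral of this kernel in $t$ is at most $1$. Its integral in $t'$ is bounded, because $\int_t^{t'}\mathfrak q\gtrsim(t'-t)\mathfrak q(t)$. Indeed, on at least half of any interval, the modulus of an affine function is at least a quarter of its modulus at the left endpoint. Schur's test gives (5.1).

**Step 2: a commutator bound.** Let $\kappa$ be $\ell^2$-valued, with $|\nabla_v^j\kappa|\le\lambda^j\Lambda^q\langle v\rangle^{-l}$ for $j\le2$. We claim that, for every $\epsilon'>0$,
$$\|[J^0_w,\kappa]\phi\|_2\le W(w)\big(\epsilon'\|V\|_{H^{2s}}+C_{\epsilon'}\tau^{-1}\|\Lambda^{q/(1-s)}V\|_2\big). \tag{5.2}$$
Write
$$[J^0_w,\kappa]\phi=\phi J^0_w\kappa+\Phi\int\mathrm{Av}(\chi(h)\,\mathsf d_h\kappa\,\mathsf d_h\phi)\,b\,d\theta.$$
Lemma 4 handles the first term.

For the second, put $y=\min(1,\lambda|h|)$, $s'=\min(1,2s)$ and $\mathcal N=\tau\|V\|_{H^{2s}}+\|V\|_2$. For $|h|\le1$, we have $|\mathsf d_h\kappa|\lesssim y\Lambda^q\langle v\rangle^{-l}$ and $\|\langle v\rangle^{-l}\mathsf d_h\phi\|_2\lesssim y^{s'}\mathcal N$. Hölder's inequality gives
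$$\|\mathsf d_h\kappa\,\mathsf d_h\phi\|_2\lesssim y^{1+ss'}\mathcal N^s\|\Lambda^{q/(1-s)}V\|_2^{1-s}.$$
Since $1+ss'>2s$, we have $\int y^{1+ss'}b\,d\theta\lesssim\tau^{-1}\langle w\rangle^2$. Young's inequality now gives (5.2).

**Step 3: localization.** Put $n_1=(n_0+n)/\alpha$ and $\epsilon(v)=\epsilon_0\Lambda(v)^{-n_1}$, where $\epsilon_0$ will be small. The function $\epsilon$ varies by a bounded factor on unit balls. So there is a partition of unity $\sum_i\chi_i^2=1$ on $\mathbb R^{2d}$ [13, Theorem 1.4.10] with these properties:

* the supports have bounded overlap;
* $\chi_i$ is supported in a ball of centre $(y_i,v_i)$ and radius $\epsilon_i/\lambda$, where $\epsilon_i=\epsilon(v_i)$;
* $|\nabla^j\chi_i|\lesssim(\lambda/\epsilon_i)^j$.

Evaluate $\chi_i$ at $((x-(t-t_1)v)/\tau,v)$, so that $\mathcal T\chi_i=0$. Put $x_i(t)=\tau y_i+(t-t_1)v_i$ and $\Lambda_i=\Lambda(v_i)$. On the support of $\chi_i$,
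$$|v-v_i|\le\epsilon_i,\qquad |x-x_i(t)|\le4\epsilon_i\tau^{1+1/(2s)} .$$

Define the frozen operators by
$$A^i(t,w)=(\zeta_{\epsilon_i\tau/\lambda}*_x\zeta_{\epsilon_i}*_vA)(t,x_i(t),v_i-w),\qquad \mathcal M_i=\int A^i(t,w)J^0_w\,dw .$$
By (2.1), $0\le A^i\lesssim\epsilon_i^{-1}\Lambda_i^n\langle w\rangle^{-n}$. Also $A^i$ satisfies the hypotheses of Lemma 7 with $\Gamma\approx\Lambda_i$, uniformly in $\epsilon_0$.

Let $\kappa_i=\langle v\rangle^{-l}\chi_i$. Applying (5.1) to $\kappa_i\phi=\chi_iV$ gives
$$\|\chi_iV\|_{H^{2s}}\lesssim\|\chi_iV\|_2+\Lambda_i^{n_0}\big\|\kappa_iS+\kappa_i(\mathcal L^0_A-\mathcal M_i)\phi+[\kappa_i,\mathcal M_i+\nu\Delta_v]\phi\big\|_2 . \tag{5.3}$$
We now take the $\ell^2$ norm in $i$.

*The freezing error.* By (2.1), the $v$-gradient of $\zeta^j*A$ is $O(2^{j(1+\sigma)}\tau^{-\delta}\langle v\rangle^{-K/2})$. Combine this with the Hölder bound in $x$. On the support of $\chi_i$ we get
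$$\big|\zeta^j*_w\big(A(t,x,v-w)-A^i(t,w)\big)\big|\lesssim2^{\sigma j}\big(\epsilon_i^\alpha+\min(1,2^j\epsilon_i)\big)\Lambda_i^n\langle w\rangle^{-n}\lesssim2^{2\sigma j}\epsilon_0^\alpha\Lambda_i^{-n_0}\langle w\rangle^{-n}.$$
By (2.4), (2.5) and $\sum\chi_i^2=1$, this term contributes at most $C'\epsilon_0^\alpha\|V\|_{H^{2s}}$, with $C'$ independent of $\epsilon_0$.

*The commutators.* Use the pointwise bound on $A^i$ and Minkowski's inequality in $w$. Then apply (5.2) to $\kappa=(\epsilon_i^{-1}\Lambda_i^{n_0+n}\kappa_i)_i$, with $q=n_0+n+3n_1$. The constants here depend on $\epsilon_0$. The commutator with $\nu\Delta_v$ gives the last term in the lemma.

*Reassembling $V$.* Let $\mathcal J=\int_{1\le|w|\le2}J^0_w\,dw$, with $\nu=0$. By Lemmas 4 and 7,
$$\|V\|_{H^{2s}}\lesssim\|\mathcal JV\|_2+\|V\|_2\lesssim\Big(\sum_i\|\chi_iV\|_{H^{2s}}^2+\sum_i\|[\mathcal J,\chi_i]V\|_2^2\Big)^{1/2}+\|V\|_2 .$$
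The commutator is again bounded by (5.2), now with $l=0$.

Choose $\epsilon_0$ small, then $\epsilon'$ small, and absorb $\|V\|_{H^{2s}}$. The lemma follows with $n_*=q/(1-s)$. ∎

Fix $l_0=k+4+n_*$ and $l=l_0+n+1$. Put
$$\mathfrak w(t)=(t+R)^{\delta-1},\qquad D=\rho_A\langle v\rangle^\gamma .$$
Partition $(0,T_0)$ into the intervals $I_\tau=\{t:\tau\le t+R<2\tau\}$, where $\tau=R,2R,4R,\ldots$ and $\tau\le2T_0$.

**Proposition 13.** *Let $T_0$ be small, independently of $R$. Let $H\in C_c^\infty((0,T_0)\times\mathbb R^{2d})$ satisfy $\|(\mathfrak w+D)^{-1/2}H/\omega\|_2\le1$. Then the equation $-\mathcal T\psi-\mathcal L_A\psi=H$, with $\nu=0$, has a solution that vanishes near $T_0$ and satisfies*
$$\sup_t\|\psi(t)/\omega\|_2^2\le2,\qquad \|D^{1/2}\psi/\omega\|_2^2\le2 . \tag{5.4}$$
*Moreover, $U=\langle x\rangle^d\langle v\rangle^{-l}\psi$ satisfies, on each $I_\tau$,*
$$\|U\|_{L^2_{t,x}H^{2s}_v}+\|\mathcal TU\|_2\lesssim\tau^{-1/2-C\delta},\qquad \|U\|_{L^2_tH^\delta_xL^2_v}\lesssim1 . \tag{5.5}$$

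*Proof.* **Approximation.** For $\nu>0$, use the truncated kernel $\Phi$ and solve
$$-\mathcal T\psi_\nu-\nu\Delta_v\psi_\nu-\mathcal L_A\psi_\nu=H,\qquad \psi_\nu(T_0)=0.$$
Since $|w|\le1/\nu$, the proofs of Lemma 5(b) and (d) show that $\mathcal L_A:H^{2s}_v\to L^2_v$ is bounded without loss of weight, uniformly in $(t,x)$. The Kolmogorov semigroup maps $L^2$ to $L^2_xH_v^{2s}$ with norm $O((\nu t)^{-s})$, also with any polynomial weight in $(x,v)$. Since $s<1$, Duhamel iteration gives $\psi_\nu\in L^\infty_tL^2_xH_v^{2s}$, with every polynomial weight. This function solves the Kolmogorov equation with an $L^2$ source. Hence $\nabla_v\psi_\nu\in L^2$ with every weight, and the energy identity holds.

**Energy estimate.** Let $u=\psi_\nu/\omega$, and take $\nu$ so small that $4\nu|v|\le1$ on the support of $H$. Lemma 6 and Cauchy's inequality give
$$-\frac d{dt}\|u\|_2^2+2\nu\|\nabla_vu\|_2^2+\iint_{4\nu|v|\le1}Du^2\le\big(C'(t+R)^{-\delta}+\mathfrak w\big)\|u\|_2^2+\iint\frac{H^2}{\omega^2(\mathfrak w+D)} .$$
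The integral of the coefficient over $(0,T_0)$ tends to $0$ with $T_0$, uniformly in $R$. Grönwall's lemma gives (5.4), with $D$ restricted to $4\nu|v|\le1$. It also gives $\nu\|\nabla_vu\|^2_{L^2_{t,x,v}}\le1$.

**Maximal regularity.** Let $\phi=\eta_\tau(t)\langle x\rangle^d\psi_\nu$. Here $\eta_\tau=1$ on $I_\tau$, $\eta_\tau=0$ for $t+R\ge4\tau$, and $|\eta_\tau'|\lesssim1/\tau$. On $I_\tau\cup I_{2\tau}$, the function $\phi$ solves the equation of Lemma 12 with
$$S=\eta_\tau\langle x\rangle^d(H+\mathcal L_A^1\psi_\nu)-\psi_\nu\,\mathcal T(\eta_\tau\langle x\rangle^d).$$
The energy bound, Lemma 5(d) and $\mathfrak w+D\lesssim\tau^{-1}\langle v\rangle^2$ give
$$\|S\|_{L^2_{-k-4}}+\tau^{-1}\|\phi\|_{L^2_{-k-4}}\lesssim\tau^{-1/2}.$$
Therefore $\|\phi\|_{H^{2s}_{-l_0}}\lesssim\tau^{-1/2-n_*\delta}+C_\tau\sqrt\nu$.

**The limit.** Let $\psi$ be a weak limit of $\psi_\nu$ as $\nu\to0$. The omitted part of $\mathcal L_A$ has $|w|\ge1/(2\nu)$. Since $A$ has spare decay, this part obeys the bounds of Lemma 5(b) and (d) with an extra factor $\nu$, at the cost of one more power of the weights. So $\psi$ solves the limit equation, and the bounds pass to the limit. The bound on $\mathcal TU$ follows from the equation and Lemma 5(b) and (d).

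**Spatial regularity.** Apply Lemma 8 to $U$ backward from $T_0$, on the interval $\{t+R\ge\tau\}$. Use $\langle\xi\rangle^{\beta/2}\le\langle\xi\rangle^\beta\langle\eta\rangle^{-\sigma}+\langle\eta\rangle^\sigma$. For small $\delta$, this gives $\|U\|_{L^2_tH^{\beta/2}_xL^2_v}\lesssim\tau^{-1}$. On $I_\tau$ we also have $\|U\|_2\lesssim\tau^{1/2}$, by (5.4). Interpolation gives the last bound in (5.5) when $\delta\le\beta/6$. ∎

## 6. Proof of Theorem 1

Let $f=F-G$. Let $T_0\le T$, and let $A$ be admissible on $(0,T_0)$. Put
$$Y=\|(\mathfrak w+D)^{1/2}\omega f\|_{L^2((0,T_0)\times\mathbb R^{2d})},\qquad \mathsf M(t,x)=1+\|F\|_{L^p_K}+\|G\|_{L^p_K}+\|A\|_{L^p_K},$$
where the norms in $\mathsf M$ are taken in $v$ only. Then $Y<\infty$, and $\mathsf M(t,\cdot)$ is bounded in $L^p$ on unit balls, uniformly in $t$.

For $d/p<\delta$, Sobolev embedding on unit balls gives
$$\|\mathsf M\phi\|_{L^2_x}\lesssim\|\phi\|_{H^\delta_x} \tag{6.1}$$
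for Hilbert-valued $\phi$. By duality, $\|\mathsf M\phi\|_{H^{-\delta}_x}\lesssim\|\phi\|_{L^2_x}$.

**Step 1: the duality identity.** Take $H,\psi,U$ from Proposition 13. We have $U\in L^2_{t,x}H^{2s}_v$ and $\mathcal TU\in L^2$. Mollify and cut off in the variables $(t,x-tv,v)$. This approximates $U$ by test functions in both of these norms and in $C_tL^2$. By Lemma 5(c) and (d), every term of (1.1) is continuous under this approximation. So $\psi$ may be used in (1.1).

Subtract the identities for $F$ and $G$, and write $G=A+(F-A)-f$ in the large-jump term. With pairings now over $(t,x,v)$, except at $t=0$, we obtain
$$\langle f,H\rangle=\langle f_0,\psi(0)\rangle+\langle G,\mathcal L^0_f\psi\rangle+\langle A-f,\mathcal L^1_f\psi\rangle+\mathcal E, \tag{6.2}$$
where
$$\mathcal E=\langle f,\mathcal L_{F-A}\psi\rangle+\langle F-A,\mathcal L^1_f\psi\rangle .$$
The first term on the right of (6.2) is at most $\sqrt2\|\omega f_0\|_2$.

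**Step 2: small jumps.** Let $g=\langle x\rangle^{-d}\langle v\rangle^nf$. Since $\mathcal Tf=Q(F,f)+Q(f,G)$ and $k\ge2n+d$, Lemma 5(a) gives
$$\|\mathcal Tg(t,x)\|_{H^{-n}_v}\lesssim\mathsf M(t,x)\,\|\omega f(t,x)\|_{L^2_v}.$$
Consider the interval $(0,\min(2\tau,T_0))$, which contains $I_\tau$. On it, $\|\omega f\|_2\lesssim\tau^{(1-\delta)/2}Y$. Lemma 8 and the dual form of (6.1) give
$$\|g\|_{L^2(I_\tau;H^\delta_xH^{-\sigma}_v)}\lesssim\tau^{1/2-\delta}\big(\|\omega f_0\|_2+\tau^\beta Y\big).$$
Now use Lemma 5(c), (6.1) and (5.5). If $C\delta\le\beta/2$, then
$$|\langle G,\mathcal L^0_f\psi\rangle|\lesssim\sum_\tau\tau^{-C\delta}\big(\|\omega f_0\|_2+\tau^\beta Y\big)\lesssim R^{-C\delta}\|\omega f_0\|_2+T_0^{\beta/2}Y .$$

**Step 3: large jumps.** Apply Lemma 5(e) to the term with $A$. Apply Lemma 5(d) to the term with $f$, and bound the factor with the high weight by $\mathsf M$. With (5.4), this gives
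$$|\langle A-f,\mathcal L^1_f\psi\rangle|\le\tfrac12Y+C'\iint\mathsf M\,\|\omega f\|_{L^2_v}\|U\|_{L^2_v}\,dx\,dt .$$
By (6.1) and the last bound in (5.5), the integral is $\lesssim\sum_\tau\tau^{(1-\delta)/2}Y\lesssim T_0^{1/4}Y$.

Take the supremum over $H$ in (6.2). Then fix $T_0$ small, independently of $R$, and absorb the terms containing $Y$. Since $\mathfrak w\ge1$, we obtain
$$\|\omega f\|_{L^2((0,T_0)\times\mathbb R^{2d})}\le Y\lesssim R^{-C\delta}\|\omega f_0\|_2+\sup_H|\mathcal E| . \tag{6.3}$$

**Step 4: the first time interval.** Let $r=R^{1+1/(2s)}$, and define
$$A=\zeta_r*_xF\quad\text{for }t<R,\qquad A=F\quad\text{for }t\ge R.$$
This $A$ is admissible, with constants independent of $R$ and $T_0$. For $t\ge R$ this is Proposition 11. For $t<R$ it follows from $\|\nabla^j_xA(t,x)\|_{L^p_K}\lesssim r^{-j-d/p}$, $j=0,1$.

The error $\mathcal E$ involves only the times in $I_R=(0,R)$. Its large-jump parts are $O(R)$, by Lemma 5(d) and (5.4).

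For the small-jump part, put $e(t,x)=\|F-A\|_{H^{-\sigma}_n}\lesssim\mathsf M$. By (3.1) and Cauchy–Schwarz, on every unit ball $B$,
$$\int_0^R\!\!\int_B\mathsf M^2e^2\lesssim\Big(\int_0^R\!\!\int_Be^2\Big)^{1/2}\Big(\int_0^R\!\!\int_B\mathsf M^6\Big)^{1/2}\lesssim R^{1+\beta/2-2d/p}.$$
The weight $\langle x\rangle^{-2d}$ is summable over unit balls. So Lemma 5(c) and (5.5) give
$$|\mathcal E|\lesssim R+R^{\beta/4-d/p-C\delta}\lesssim R^{\beta/5}.$$
Thus, for every $0<R\le T_0$,
$$\|\omega f\|_{L^2((0,T_0)\times\mathbb R^{2d})}\lesssim R^{-C\delta}\|\omega f_0\|_2+R^{\beta/5}.$$
If $f_0=0$, let $R\to0$. Otherwise take $R=\min(T_0,\|\omega f_0\|_2^{5/\beta})$. From here on, constants may depend on the fixed number $T_0$. In both cases,
$$\|\omega f\|_{L^2((0,T_0)\times\mathbb R^{2d})}\lesssim\|\omega f_0\|_2^{1-C\delta}. \tag{6.4}$$

**Step 5: later times.** Choose $t_1\in(T_0/2,T_0)$ such that $\|\omega f(t_1)\|_2$ is at most a constant times the left side of (6.4). By Proposition 11, $A=F(t_1+\cdot)$ is admissible with $R=T_0/2$, and with the same constants.

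Restart the argument at $t_1$ with this $A$. Now $\mathcal E=0$, so (6.3) is a linear estimate. Repeating this finitely many times, with a shorter last interval if necessary, extends (6.4) to $(0,T)$ with the same exponent.

Finally, $\omega\gtrsim1$ on $B_1(0)\times\mathbb R^d$. Interpolation between velocity weights gives, for $K\ge k/\delta+d$,
$$\|\omega f_0\|_2\lesssim\sup_{x_0}\|f_0\|^{1-\delta}_{L^2(B_1(x_0)\times\mathbb R^d)} .$$
Take $\delta$ so small that $(1-\delta)(1-C\delta)\ge\vartheta$. Translation invariance in $x$ completes the proof. ∎
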